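\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cory}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gen}{\mathsf{g}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Zero-free partition functions]{Zero-free partition functions for singular mean-field gases and K\"ahler--Einstein curves}
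\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Berman's zero-free hypothesis in complex dimension one. The partition functions of the determinantal Gibbs measures on a K-stable log Fano curve, with any number of marked points, have no zeros in a fixed complex neighbourhood of $[-1,0]$. The analogous statement holds at non-negative inverse temperatures in every genus. The main tool is a Varadhan lemma with complex parameters: a mean-field gas with a singular pair potential is free of Lee--Yang zeros near a real point exactly when its free energy has a unique, non-degenerate minimizer.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the complex zeros of the partition functions that occur in the probabilistic construction of K\"ahler--Einstein metrics. Let $X$ be a compact complex manifold, $L$ an ample $\mathbb{Q}$-line bundle with a continuous metric, and $\mu_0$ a probability measure on $X$. For sufficiently divisible $k$, take a basis $s_1,\dots,s_N$ of $H^0(X,kL)$ and set
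\begin{equation}\label{eq:Zk}
\cZ_k(\beta)=\int_{X^N}\bigl\|\det\bigl(s_i(x_j)\bigr)\bigr\|^{2\beta/k}\,d\mu_0^{\otimes N}.
\end{equation}
A change of basis multiplies $\cZ_k$ by a factor $e^{c\beta}$ and does not move its zeros. The canonical point processes correspond to $L=K_X$, $\beta=1$ and to $L=-K_X$, $\beta=-1$.

For real $\beta>0$, Berman proved a large deviation principle (LDP) for the associated empirical measures \cite{Ber17}. To reach the Fano value $\beta=-1$, he introduced in \cite{Ber23} the \emph{zero-free hypothesis}: the functions $\cZ_k$ do not vanish on some complex neighbourhood of $[-1,0]$ that is independent of $k$. Together with a stability assumption, it allows convergence to be continued analytically to negative temperature. In physical terms, it says that there is no phase transition in the sense of Yang and Lee \cite{YL}.

However, the only cases in which we know the hypothesis to have been checked are those with a closed formula in Gamma functions. The main one is the sphere with three marked points, where the Dotsenko--Fateev formula applies \cite{DF,Ber23}. Here we treat all curves, without using any closed formula.

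\medskip

By \emph{log Fano data} we mean $X=\mathbb{P}^1$, distinct points $p_j$ with rational weights $w_j\in(0,1)$ such that $d=2-\sum_jw_j>0$, and $L=-(K_X+\sum_jw_jp_j)$ with a smooth metric $e^{-\varphi_0}$ of curvature $\omega_0\ge0$. We then put
\begin{equation}\label{eq:fano}
\mu_0\propto e^{-\varphi_0}\prod_j|z-p_j|^{-2w_j}\,dA,\qquad \gamma=\frac{2(1-\max_jw_j)}{d},
\end{equation}
where the maximum is $0$ if there are no marked points. The inequality $\gamma>1$ is Troyanov's condition \cite{Tro}, which for these pairs is K-stability.

\begin{thm}\label{thm:curves}
Let $X$ be a compact Riemann surface and $I$ a compact interval. Suppose that one of the following holds:
\begin{enumerate}[label=(\roman*)]
\item $\mu_0$ has a density in $L^s$ for some $s>1$, and $I\subset[0,\infty)$;
\item the data are log Fano, and $I\subset[-1,\infty)\cap(-\gamma,\infty)$.
\end{enumerate}
Then $I$ has a neighbourhood $\Omega\subset\C$ on which $\cZ_k$ is holomorphic and has no zeros, for all large $k$. Moreover, for suitably normalized bases,
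\[
\cZ_k(\beta)=e^{-N\mathfrak f(\beta)}\bigl(\mathcal A(\beta)+o(1)\bigr)\qquad\text{uniformly on }\Omega,
\]
where $\mathfrak f$ and $\mathcal A$ are holomorphic and $\mathcal A$ has no zeros.

In particular, every K-stable log Fano curve satisfies the zero-free hypothesis.
\end{thm}

The weights $w_j$ may also be made complex. This gives the non-vanishing of Dotsenko--Fateev integrals with arbitrarily many insertions (Corollary~\ref{cor:DF}).

\medskip

On a curve, the integrand in \eqref{eq:Zk} is the Boltzmann weight of a logarithmic pair interaction, multiplied in positive genus by a theta function. We therefore study
\begin{equation}\label{eq:ZN}
Z_N(\beta,h)=\int_{S^N}\exp\Bigl(-\frac{\beta}{N}\sum_{i<j}V(x_i,x_j)-\sum_ih(x_i)\Bigr)\,d\mu_0^{\otimes N}
\end{equation}
for a general singular kernel $V$ on a compact space $S$. For real parameters and continuous data, Varadhan's lemma expresses the growth rate of $Z_N$ through the minimum of a free energy functional. The next result, stated in full as Theorem~\ref{thm:main}, says when this description extends to complex parameters.

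\begin{thm}[Complex Varadhan lemma]\label{thm:intro}
Let $V$, $\mu_0$ and $\beta_0\in\R$ satisfy the integrability assumption \textup{(A)} of Section~\ref{sec:real}. Then $Z_N$ has no zeros in some fixed complex neighbourhood of $(\beta_0,0)$, for all large $N$, if and only if the free energy at $\beta_0$ has a unique minimizer and this minimizer is non-degenerate.
\end{thm}

Assumption (A) covers all integrable Riesz kernels at positive temperature, and logarithmic kernels down to the collapse threshold.

The obstacle is cancellation. For non-real parameters, $Z_N$ is in general exponentially smaller than the integral of the modulus of its integrand. An approximation of $V$ that is good enough for an LDP thus gives no information on zeros, and the singular part of $V$ has to be kept exactly. We write $V=W+R$, with $W$ of finite rank and $R$ small in an integral norm. A tree expansion shows that the gas with kernel $R$ has a holomorphic free energy, although its Boltzmann weight is unbounded when $\beta_0<0$. A Gaussian integral then turns $W$ into a saddle point problem in finitely many variables.

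We do not prove the zero-free hypothesis in dimension two or more. There the determinant is not a pair interaction, and our expansion does not apply. We also note that, on log Fano curves, convergence of the empirical measures was already known by real methods \cite{Ber18,Ber23}. The new content of Theorem~\ref{thm:curves} is the behaviour off the real axis.

\medskip

\paragraph{\bf\em Organization of the paper.}
Section~\ref{sec:real} collects the large deviation estimates needed at real temperatures. Section~\ref{sec:complex} proves the complex Varadhan lemma; its central step is Lemma~\ref{lm:cluster}. In Section~\ref{sec:curves} we check the hypotheses on curves and deduce Theorem~\ref{thm:curves}. A uniform version of the saddle point method is given in the appendix.

\section{Gibbs measures at real temperature}\label{sec:real}

\subsection{Notation and assumptions}

Let $S$ be a compact metric space and $\cP(S)$ the space of its probability measures, with the weak topology. Fix $\mu_0\in\cP(S)$, $\beta_0\in\R$, and a symmetric continuous kernel $V:S^2\to(-\infty,\infty]$. We write
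\[
V\mu(x)=\int V(x,y)\,d\mu(y),\qquad H_N[V]=\frac1N\sum_{i<j}V(x_i,x_j),\qquad \hat\mu_N=\frac1N\sum_i\delta_{x_i}.
\]
\emph{Assumption} (A) is that one of the following holds:
\begin{enumerate}[leftmargin=4em]
\item[(A$_+$)] $\beta_0>0$ and $\sup_x\int|V(x,y)|^r\,d\mu_0(y)<\infty$ for some $r>1$;
\item[(A$_-$)] $\sup_x\int e^{bV(x,y)/2}\,d\mu_0(y)<\infty$ for some $b>\max\{0,-\beta_0\}$.
\end{enumerate}
The \emph{square-integrable case} is that of (A$_-$), or of (A$_+$) with $r>2$. With $\Ent$ denoting relative entropy, the free energy is
\[
F(\mu)=\frac{\beta_0}{2}\iint V\,d\mu^{\otimes2}+\Ent(\mu\|\mu_0),
\]
and $F(\mu)=\infty$ if the entropy is infinite.

We also fix a measurable weight $u\ge1$ with $\int e^{cu}d\mu_0<\infty$ for some $c>0$. The fields $h$ belong to the complex Banach space $\cH$ with norm $\|h\|=\operatorname{ess\,sup}|h|/u$. One may take $u=1$ everywhere except in Corollary~\ref{cor:DF}. By H\"older's inequality, (A) persists, with a slightly smaller $r$ or $b$, if $\mu_0$ is multiplied by $e^{\delta u}$ with $\delta$ small.

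For $V\ge0$, $t\ge0$, $m\le N$ and any finite measure $\mu$, we have
\begin{equation}\label{eq:star}
\int\exp\Bigl(\frac tN\sum_{i<j\le m}V(x_i,x_j)\Bigr)d\mu^{\otimes m}\le\mu(S)\Bigl(\sup_x\int e^{tV(x,y)/2}d\mu(y)\Bigr)^{m-1}.
\end{equation}
Indeed, the exponent is at most $\frac1m\sum_i\frac t2\sum_{j\ne i}V(x_i,x_j)$, and Jensen's inequality applies to the average over $i$. Hence \eqref{eq:ZN} converges absolutely near $(\beta_0,0)$, with $|Z_N|\le C^N$.

The following class of extra factors will contain the theta functions.

\begin{defi}\label{def:twist}
Let $\T$ be a real torus and $J:S\to\T$ a measurable map such that some convolution power of $J_*\mu_0$ has a bounded density. A \emph{twist} is a sequence
\[
\Theta_N=\vartheta_N\bigl(J(x_1)+\dots+J(x_N)\bigr),
\]
where $\vartheta_N:\T\to\C$ tends to $1$ in $L^s(\T)$ for every $s<\infty$. We denote by $Z_N^\Theta$ the integral \eqref{eq:ZN} with the additional factor $\Theta_N$.
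\end{defi}

The map $J$ is regarded as fixed. Note that $\Theta_N$ is bounded in each $L^s(\mu_0^{\otimes N})$, $s<\infty$, as $N\to\infty$.

\subsection{Large deviation bounds}

\begin{prop}\label{prop:real}
Assume \textup{(A)}.
\begin{enumerate}[label=(\roman*)]
\item $F$ is lower semicontinuous. Every minimizer $\nu$ satisfies
\begin{equation}\label{eq:EL}
\nu=z^{-1}e^{-\beta_0V\nu}\mu_0
\end{equation}
for a constant $z$, and $V\nu$ is continuous. The density of $\nu$ is bounded in terms of $\beta_0$, $\inf V$ and the constants in \textup{(A)}.
\item $\frac1N\log Z_N(\beta_0,0)\to-\min F$.
\item If $\cC\subset\cP(S)$ is closed and $a<\inf_\cC F$, there is $\delta>0$ such that, for every twist and all large $N$,
\[
\int_{\{\hat\mu_N\in\cC\}}e^{-\beta H_N[V]+\delta\sum_iu(x_i)}|\Theta_N|\,d\mu_0^{\otimes N}\le e^{-Na}
\]
for all real $\beta$ with $|\beta-\beta_0|\le\delta$.
\end{enumerate}
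\end{prop}

At negative temperature, we first need to know that truncation is an exponentially good approximation. Put $V^{>M}=V1_{\{V>M\}}$.

\begin{lm}\label{lm:approx}
Assume \textup{(A$_-$)}. For every $\eta>0$,
\[
\lim_{M\to\infty}\limsup_{N\to\infty}\frac1N\log\mu_0^{\otimes N}\bigl(H_N[V^{>M}]>\eta N\bigr)=-\infty .
\]
\end{lm}

\begin{proof}
Fix $a>0$ and an integer $m\ge a/\eta$. After decreasing $b$ slightly, we have $\sup_x\int(e^{bV^{>M}/2}-1)\,d\mu_0\le1/m$ for large $M$. For an index set $I$ of size $m$, let
\[
T_I=\sum_{j\notin I}\max_{i\in I}V^{>M}(x_i,x_j).
\]
Conditioning on $(x_i)_{i\in I}$ shows that $e^{bT_I/2}$ has mean at most $2^N$. So, outside an event of probability $N^m2^Ne^{-abN/2}$, we have $T_I\le aN$ for every $I$.

In that case, each vertex of the graph $\{ij:V(x_i,x_j)>M\}$ has degree at most $aN/M+m$. Let $M\ge4am$ and let $N$ be large. Given an oriented edge $(i,j)$, a uniformly chosen $I$ contains $i$, and omits $j$ and all other neighbours of $j$, with probability at least $m/(2N)$. Averaging $T_I$ over $I$ gives $mH_N[V^{>M}]\le aN$. As $a$ was arbitrary, the lemma follows.
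\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:real}]
We may assume $V\ge0$. Let $F_M$ be the free energy of $V\wedge M$. We first show that $F$ is lower semicontinuous and that
\begin{equation}\label{eq:upper}
\limsup_{N\to\infty}\frac1N\log\int_{\{\hat\mu_N\in\cC\}}e^{-\beta_0H_N[V]}d\mu_0^{\otimes N}\le-\inf_\cC F .
\end{equation}
For $V\wedge M$, this is Sanov's theorem combined with Varadhan's lemma \cite{DZ}. If $\beta_0\ge0$, both claims follow from $F_M\uparrow F$ and the compactness of $\cC$.

Let $\beta_0<0$. By \eqref{eq:star}, H\"older's inequality and Lemma~\ref{lm:approx}, the contribution of $\{H_N[V^{>M}]>\eta N\}$ has an exponential rate that tends to $-\infty$ as $M\to\infty$. On the complement we may replace $V$ by $V\wedge M$ at the cost of a factor $e^{|\beta_0|\eta N}$. Since $F_M\ge F$, this gives \eqref{eq:upper}. Next, the entropy inequality yields
\begin{equation}\label{eq:coercive}
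\sup_xV\mu(x)\le\frac2b\Ent(\mu\|\mu_0)+C,\qquad F(\mu)\ge\Bigl(1-\frac{|\beta_0|}{b}\Bigr)\Ent(\mu\|\mu_0)-C .
\end{equation}
Suppose that $\Ent(\mu\|\mu_0)\le a$ and $\iint V^{>M}d\mu^{\otimes2}>2\eta$. By the law of large numbers and a change of measure, the event in Lemma~\ref{lm:approx} then has probability at least $e^{-(a+1)N}$. This is impossible once $M$ is large in terms of $a$ and $\eta$. So on each sublevel set of the entropy, the energy is a uniform limit of continuous functionals. With \eqref{eq:coercive}, this proves lower semicontinuity.

A minimizer $\nu$ is equivalent to $\mu_0$, because otherwise $F((1-t)\nu+t\mu_0)\le F(\nu)+ct\log t+O(t)$ with $c>0$. Varying its density by bounded factors gives \eqref{eq:EL}. The bound on the density follows from \eqref{eq:coercive} and $F(\nu)\le F(\mu_0)$ if $\beta_0<0$. If $\beta_0\ge0$, it follows from Jensen's bound $z\ge\exp(-\beta_0\sup V\mu_0)$. Consequently $(V\wedge M)\nu\to V\nu$ uniformly, and (i) is proved. Part (ii) follows from \eqref{eq:upper} and Jensen's inequality with respect to $\nu^{\otimes N}$.

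For (iii), take $\tau\in(0,1)$ and put $\beta'=\beta_0+(\beta-\beta_0)/\tau$. By H\"older's inequality, the integral is at most
\[
\Bigl(\int_{\{\hat\mu_N\in\cC\}}e^{-\beta_0H_N[V]}d\mu_0^{\otimes N}\Bigr)^{1-\tau}
\Bigl(\int e^{-\beta'H_N[V]+(\delta/\tau)\sum_iu(x_i)}|\Theta_N|^{1/\tau}d\mu_0^{\otimes N}\Bigr)^{\tau}.
\]
If $\delta/\tau$ is small, \eqref{eq:star} and another use of H\"older's inequality bound the last integral by $C^N$ for large $N$, with $C$ independent of $\tau$ and of the twist. Choose $\tau$ small, then $\delta$, and apply \eqref{eq:upper}.
\end{proof}

\paragraph{\bf\em Background}
Parts (i) and (ii) are essentially known, and we included proofs in order to have them under (A). For logarithmic kernels they go back, together with \eqref{eq:star}, to \cite{CLMP,Kie}. Large deviations for such kernels, and for more general ones, are treated in \cite{BG,Ber18}. The interpolation in (iii) is the convexity argument used in \cite[Section~2]{HHMT} to show that large deviation bounds are stable under singular perturbations.

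\section{A Varadhan lemma for complex parameters}\label{sec:complex}

\subsection{The main result}

Let $\nu$ be a minimizer of $F$, and let $\Pi$ be the projection of $L^2(\nu)$ onto the subspace $L^2_0(\nu)$ of functions with mean zero. Define
\[
K_V\chi=\Pi\,V(\chi\nu),\qquad \chi\in L^2_0(\nu).
\]
By Schur's test and (A), $K_V$ is a norm limit of self-adjoint operators of finite rank. We call $\nu$ \emph{non-degenerate} if $1+\beta_0K_V\ge\sigma$ for some $\sigma>0$. We write $\det_2(1+K)=\prod_j(1+\lambda_j)e^{-\lambda_j}$ for a self-adjoint Hilbert--Schmidt operator $K$ with eigenvalues $\lambda_j$, and we set
\[
\cU_\delta=\{(\beta,h)\in\C\times\cH:\ |\beta-\beta_0|<\delta,\ \|h\|<\delta\}.
\]

\begin{thm}\label{thm:main}
Under \textup{(A)}, the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $F$ has a unique minimizer $\nu$, and $\nu$ is non-degenerate;
\item there is $\delta>0$ such that $Z_N$ has no zeros in $\cU_\delta$ for all large $N$.
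\end{enumerate}
If they hold and $\delta$ is small enough, then $Z_N^\Theta/Z_N\to1$ uniformly on $\cU_\delta$ for every twist. In the square-integrable case, there are in addition holomorphic functions $f$ and $A$ on $\cU_\delta$, with $A$ nowhere zero, such that
\begin{equation}\label{eq:asymp}
e^{Nf(\beta,h)}Z_N(\beta,h)\to A(\beta,h)
\end{equation}
uniformly on compact sets. They satisfy
\begin{equation}\label{eq:const}
f(\beta_0,0)=F(\nu),\qquad A(\beta_0,0)=\exp\Bigl(\frac{\beta_0}{2}\iint V\,d\nu^{\otimes2}\Bigr)\,{\det}_2(1+\beta_0K_V)^{-1/2}.
\end{equation}
\end{thm}

\begin{remark}
We comment on the scope of the theorem.
\begin{enumerate}[label=(\roman*)]
\item Neither $\beta_0$ nor $V$ is assumed small, and $\mu_0$ need not be smooth.
\item If $\beta_0\ge0$ and $V$ is positive semidefinite on measures of mass zero, then (a) follows from convexity. An example is the Riesz kernel $|x-y|^{-s}$, $0<s<n$, with $\beta_0>0$ and any bounded, compactly supported density on $\R^n$.
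\end{enumerate}
\end{remark}

Since $|Z_N|\le C^N$, the Borel--Carath\'eodory and Cauchy inequalities turn (b) into bounds on all cumulants.

\begin{cory}\label{cor:cumulants}
Assume \textup{(A)} and \textup{(a)}. For real $t$ and real $h\in\cH$, the $j$-th cumulant of $tH_N[V]+\sum_ih(x_i)$ under the Gibbs measure at $(\beta_0,0)$ has modulus at most $j!\,C^j(|t|+\|h\|)^jN$, for all $j\ge1$ and all large $N$.
\end{cory}

\subsection{The singular part of the interaction}

Fix a minimizer $\nu$. Let $E=\iint V\,d\nu^{\otimes2}$ and $\tilde V(x,y)=V(x,y)-V\nu(x)-V\nu(y)+E$. The pair $(\tilde V,\nu)$ satisfies (A), and its free energy is $F-F(\nu)$. By \eqref{eq:EL}, its partition function $\tilde Z_N$ satisfies
\begin{equation}\label{eq:centre}
Z_N(\beta,h)=z^Ne^{\beta(N-1)E/2}\,\tilde Z_N\bigl(\beta,\;h+(\beta-\beta_0-\beta/N)V\nu\bigr),
\end{equation}
with or without a twist. Also, $F(\nu)=-\beta_0E/2-\log z$. Until the last step of the proof we may therefore assume that
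\begin{equation}\label{eq:normal}
\mu_0=\nu,\qquad V\nu=0,\qquad \min F=0,\qquad S=\operatorname{supp}\nu .
\end{equation}

We now choose some exponents. Under (A$_+$), let $b_1=0$, $p=\infty$ and $\ell\in(1,r)$, with $\ell\ge2$ if $r>2$. Under (A$_-$), take $b_1>\max\{0,-\beta_0\}$ and $p>1$ with $pb_1<b$, and let $\ell=2p/(p-1)$. Thus $1/p+1/\ell<1$, and $1/p+2/\ell\le1$ in the square-integrable case.

Next fix a small $\delta_0>0$ and put $\bar\mu=2e^{\delta_0u}\nu$. We take $\delta_0$ so small that $d\bar\mu/d\nu\in L^2(\nu)$, that the integrals $\int e^{pb_1V/2}d\bar\mu$ are bounded in $x$ under (A$_-$), and that the functions $|V(x,\cdot)|^\ell$ are uniformly $\bar\mu$-integrable. We also require, for $(\beta,g)\in\cU_{\delta_0}$, that $\re\beta\ge-b_1$ and $|\int e^gd\nu-1|\le\frac12$. The complex measure
\[
\zeta=\frac{e^g\nu}{\int e^g\,d\nu}
\]
then has mass $1$, and $|\zeta|\le\bar\mu$. Some convolution power of $J_*\nu$ has a density, so the non-trivial Fourier coefficients of $J_*\nu$ stay away from the unit circle. Decreasing $\delta_0$ once more, we may assume that those of $J_*\zeta$ have modulus at most a fixed $\kappa<1$.

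Given $\eps>0$, approximate $V\wedge M$ uniformly by a symmetric finite sum of products of continuous functions. Centre this sum with respect to $\nu$; because $V\nu=0$, the change is small when $M$ is large. Diagonalizing the result, we obtain
\[
V=W+R,\qquad W(x,y)=\sum_{a=1}^{Q}\lambda_ae_a(x)e_a(y),
\]
where the $e_a$ are real, continuous and orthonormal in $L^2_0(\nu)$, and
\begin{equation}\label{eq:R}
R\nu=0,\qquad \|R-(V-M)^+\|_\infty\le1,\qquad \sup_x\|R(x,\cdot)\|_{L^\ell(\bar\mu)}\le\eps .
\end{equation}
In particular $\|K_R\|\le\eps$. Define
\[
Y_N(\beta,g)=\int e^{-\beta H_N[R]+\sum_ig(x_i)}\,d\nu^{\otimes N},
\]
and let $Y_N^\Theta$ be its twisted version. In the next two lemmas, the constants $C$ do not depend on $\eps$.

\begin{lm}\label{lm:cluster}
If $\eps$ is small enough, the following hold uniformly on $\cU_{\delta_0}$:
\begin{enumerate}[label=(\roman*)]
\item $Y_N=e^{N\phi_N}$, where $\phi_N$ is holomorphic, real at real points, and $|\phi_N|\le2$;
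\item $Y_N^\Theta/Y_N\to1$ for every twist;
\item in the square-integrable case, $\phi_N=\phi+O(1/N)$ with $\phi$ independent of $N$.
\end{enumerate}
\end{lm}

\begin{proof}
We use the tree formula of Brydges and Kennedy \cite{BK}. For complex numbers $(v_{ij})_{i<j\le m}$, it reads
\begin{equation}\label{eq:tree}
\sum_{\Gamma\text{ connected}}\ \prod_{ij\in\Gamma}(e^{-v_{ij}}-1)=\sum_{T\text{ tree}}\ \prod_{ij\in T}(-v_{ij})\int e^{-\sum_{i<j}s_{ij}v_{ij}}\,dP_T(s).
\end{equation}
Both sums run over graphs on $\{1,\dots,m\}$, and each $P_T$ is a probability measure on arrays with entries in $[0,1]$.

Take $v_{ij}=\beta R(x_i,x_j)/N$ with $m\le N$. Let $\Psi_m$ be the function \eqref{eq:tree}, and let $q_m=\int\Psi_m\,d\zeta^{\otimes m}$, so that $q_1=1$. By \eqref{eq:R}, the exponential on the right of \eqref{eq:tree} has modulus at most
\[
E_m=\exp\Bigl(Cm+\frac{b_1}{N}\sum_{i<j\le m}V^+(x_i,x_j)\Bigr).
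\]
By \eqref{eq:star}, and by integrating out the leaves of $T$ one after another,
\begin{equation}\label{eq:norms}
\|E_m\|_{L^p(\bar\mu^{\otimes m})}\le C^m,\qquad\Bigl\|\prod_{ij\in T}R(x_i,x_j)\Bigr\|_{L^\ell(\bar\mu^{\otimes m})}\le C\eps^{m-1}.
\end{equation}
H\"older's inequality and Cayley's formula now give
\begin{equation}\label{eq:qbar}
\int|\Psi_m|\,d\bar\mu^{\otimes m}\le\bar q_m:=m^{m-2}(C\eps/N)^{m-1},\qquad 2\le m\le N .
\end{equation}
We put $\bar q_1=1$.

\smallskip
\emph{Proof of (i).} For $n\le N$ let $y_n=\int\exp(-\sum_{i<j\le n}v_{ij})\,d\zeta^{\otimes n}$. Expanding into connected components shows that $y_n$ is the sum of $\prod_Bq_{|B|}$ over the partitions of $\{1,\dots,n\}$ into blocks $B$. Singling out the block that contains $n$, we get
\[
y_n=y_{n-1}+\sum_{m=2}^na_m(n)\,y_{n-m},\qquad a_m(n)=\binom{n-1}{m-1}q_m .
\]
By \eqref{eq:qbar}, $|a_m(n)|\le(C\eps)^{m-1}$. In terms of the ratios $\rho_n=y_n/y_{n-1}$, the recursion is
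\begin{equation}\label{eq:ratio}
\rho_n=1+\sum_{m=2}^n\frac{a_m(n)}{\rho_{n-1}\cdots\rho_{n-m+1}} .
\end{equation}
By induction on $n$, all ratios are defined and $|\rho_n-1|\le C\eps\le\frac12$. Using principal logarithms, set $\phi_N=\log\int e^gd\nu+\frac1N\sum_{n\le N}\log\rho_n$. This proves (i).

\smallskip
\emph{Proof of (ii).} Let $y_N^\Theta$ be $y_N$ with the factor $\Theta_N$ inserted, and expand it over partitions in the same way. The recursion above, applied to $\bar q_m$, shows that
\begin{equation}\label{eq:abs}
\sum_{\text{partitions}}\prod_B\bar q_{|B|}\le(1+C\eps)^N .
\end{equation}
Choose $j_0$ such that $(J_*\nu)^{*j_0}$ has a bounded density. Since $|\zeta|\le\bar\mu$, the density of $(J_*\zeta)^{*j_0}$ is bounded in $L^2(\T)$. By Plancherel's theorem, the density of $(J_*\zeta)^{*j}$ is then within $C\kappa^j$ of $1$ in $L^2(\T)$, for $j\ge j_0$. So if a partition has at least $N/2$ singletons, integrating over them replaces $\Theta_N$ by $\int_\T\vartheta_N+O(\kappa^{N/2})$.

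Any other partition has $\sum_B(|B|-1)\ge N/4$. By \eqref{eq:norms}, H\"older's inequality and $1/p+1/\ell<1$, its contribution is at most $C^N\prod_B\bar q_{|B|}$, with or without the twist. Using \eqref{eq:abs} with $\sqrt\eps$ in place of $\eps$, we see that these contributions add up to at most $(C\eps^{1/8})^N$. Hence
\[
\Bigl|y_N^\Theta-y_N\int_\T\vartheta_N\Bigr|\le C\kappa^{N/2}(1+C\eps)^N+(C\eps^{1/8})^N .
\]
For small $\eps$, this is negligible compared with $|y_N|\ge(1-C\eps)^N$.

\smallskip
\emph{Proof of (iii).} The exponential in \eqref{eq:tree} differs from $1$ by at most $CN^{-1}E_m\sum_{i<j}|R(x_i,x_j)|$. Since $1/p+2/\ell\le1$, H\"older's inequality and \eqref{eq:norms} yield
\[
|N^{m-1}q_m-t_m|\le\frac{m^m(C\eps)^{m-1}}{N},\qquad t_m=\sum_T\int\prod_{ij\in T}\bigl(-\beta R(x_i,x_j)\bigr)\,d\zeta^{\otimes m}.
\]
Put $\alpha_m(\tau)=\tau^{m-1}t_m/(m-1)!$ for $\tau\in[0,1]$, and $a_m(n)=0$ for $m>n$. For all $m\ge2$ we then have
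\[
|\alpha_m|+|\alpha_m'|\le(C\eps)^{m-1},\qquad |a_m(n)-\alpha_m(n/N)|\le(C\eps)^{m-1}/N .
\]
For $m>n$, the second bound uses $(n/N)^{m-1}\le m/N$. By the contraction principle, the equation $\rho=1+\sum_{m\ge2}\alpha_m(\tau)\rho^{1-m}$ has a unique solution $\rho(\tau)$ in the disc $|\rho-1|\le\frac12$, and it is Lipschitz in $\tau$. Let $\Delta_N=\max_n|\rho_n-\rho(n/N)|$. Comparison with \eqref{eq:ratio} gives $\Delta_N\le C\eps(\Delta_N+1/N)$, so $\Delta_N=O(1/N)$. Therefore (iii) holds with $\phi=\log\int e^gd\nu+\int_0^1\log\rho(\tau)\,d\tau$.
\end{proof}

The sup norms of the $e_a$ may be large, so we also need an $L^2$ bound on the second derivative of the limit.

\begin{lm}\label{lm:hessian}
Let $\eps$ be small. For real $g\in L^2_0(\nu)$ with $\|g\|_\infty$ small, $\phi_N(\beta_0,g)$ converges to a limit $\Lambda(g)$, and
\[
0\le\Lambda(g)\le\frac{\|g\|_{L^2(\nu)}^2}{2(1-|\beta_0|\eps)}+C\|g\|_\infty^3 .
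\]
\end{lm}

\begin{proof}
The kernel $R$ and the measure $\zeta$ satisfy (A), with constants independent of $\eps$ and $g$. By Proposition~\ref{prop:real}, the limit exists and
\[
\Lambda(g)=\max_\mu\Bigl\{\int g\,d\mu-\frac{\beta_0}{2}\iint R\,d\mu^{\otimes2}-\Ent(\mu\|\nu)\Bigr\}.
\]
The choice $\mu=\nu$ gives $\Lambda(g)\ge0$. A maximizer has the form $(1+\chi)\nu$, where $1+\chi\le C$ and $\log(1+\chi)=g-\beta_0R(\chi\nu)-c$. The normalizing constant satisfies $|c|\le\|g-\beta_0R(\chi\nu)\|_\infty$. It follows that $\|\chi\|_\infty\le C\|g\|_\infty+C\eps\|\chi\|_\infty$, and so $\|\chi\|_\infty\le C\|g\|_\infty$. Expanding the entropy, we find
\[
\Lambda(g)=\langle g,\chi\rangle-\tfrac12\langle\chi,(1+\beta_0K_R)\chi\rangle+O(\|g\|_\infty^3).
\]
The upper bound now follows from $\|K_R\|\le\eps$.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
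In Steps 1--3 we assume (a) and use the normalization \eqref{eq:normal}.

\smallskip
\emph{Step 1: Gaussian representation.} Choose square roots $c_a=\sqrt{-\beta\lambda_a}$ that are continuous at $\beta_0$, and let $c_a^0$ be their values there. Each $c_a^0$ is real or purely imaginary. We split $\xi\in\R^Q$ accordingly as $\xi=(s,t)$, where $s$ collects the coordinates with $c_a^0$ real. Write $\xi^2=\sum_a\xi_a^2$, also for complex $\xi$. Gaussian integration gives
\begin{equation}\label{eq:HS}
\begin{gathered}
Z_N^\Theta(\beta,h)=\Bigl(\frac{N}{2\pi}\Bigr)^{Q/2}\int_{\R^Q}e^{-N\xi^2/2}\,Y_N^\Theta(\beta,g_\xi)\,d\xi,\\
g_\xi(x)=\sum_a\xi_ac_ae_a(x)-h(x)+\frac{\beta W(x,x)}{2N}.
\end{gathered}
\end{equation}
On a small ball $\B\subset\C^Q$ around $0$, define $\Phi_N(\xi)=\phi_N(\beta,g_\xi)-\xi^2/2$. By Lemma~\ref{lm:cluster} and Cauchy's inequality, the $\phi_N$ are uniformly Lipschitz on $\cU_{\delta_0/2}$. By Lemma~\ref{lm:hessian} and Vitali's theorem, $\phi_N(\beta_0,\cdot)$ converges near $0$ in the complex span of the $e_a$ to a holomorphic extension of $\Lambda$. Hence, as $N\to\infty$ and $(\beta,h)\to(\beta_0,0)$,
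\[
\Phi_N(\xi)\to\Phi_0(\xi):=\Lambda\Bigl(\sum_a\xi_ac_a^0e_a\Bigr)-\frac{\xi^2}{2}\qquad\text{uniformly on }\B .
\]

By Lemma~\ref{lm:hessian}, $\Phi_0$ and its gradient vanish at $0$, and the Hessian of $\Lambda$ on real functions lies between $0$ and $(1-|\beta_0|\eps)^{-1}$ in the $L^2$ norm. We may assume $\sigma\le1$. Non-degeneracy gives $-\beta_0\lambda_a\le1-\sigma+|\beta_0|\eps$. The mixed terms in $s$ and $t$ are purely imaginary, so
\[
\re\nabla^2\Phi_0(0)[\xi,\xi]\le\Bigl(\frac{1-\sigma+|\beta_0|\eps}{1-|\beta_0|\eps}-1\Bigr)|s|^2-|t|^2 .
\]
We fix $\eps$ so small that this form is negative definite. From now on, constants may depend on $\eps$. Let $D=\{|s|\le\delta_1,\ |t|\le\delta_2\}$ with $0<\delta_1\le\delta_2$. We fix $\delta_2$ so small that $D\subset\frac12\B$ and $\re\Phi_0(\xi)\le-c|\xi|^2$ on $D$.

\smallskip
\emph{Step 2: the complement of $D$.} We claim that, for a suitable $\delta_1$, there is $c_1>0$ such that $\R^Q\setminus D$ contributes $O(e^{-c_1N})$ to \eqref{eq:HS}, uniformly on $\cU_\delta$ for all small $\delta$. Below, $\delta'$ denotes quantities that tend to $0$ with $\delta$.

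First let $|s|\le\delta_1$ and $|t|>\delta_2$. Then $\re g_\xi\le C\delta_1+\delta'|t|+\delta u+C/N$. Apply Proposition~\ref{prop:real}(iii) to the kernel $R$, whose free energy has minimum $-\Lambda(0)=0$. For any $\eta>0$ and all small $\delta$, we obtain
\[
|Y_N^\Theta(\beta,g_\xi)|\le C\exp\bigl(N(C\delta_1+\delta'|t|+\eta)\bigr).
\]
If $\delta'\le\delta_2/4$, this region contributes $O(\exp(N(C\delta_1+\eta-\delta_2^2/8)))$. We fix $\delta_1$ and $\eta$ so that the exponent is negative.

In the region $|s|>\delta_1$, we integrate out $t$ exactly. The contribution becomes
\[
\int e^{-\beta H_N[V]-\sum_ih(x_i)}\,\Theta_N\,\Gamma_N\,d\nu^{\otimes N},\qquad
\Gamma_N=\Bigl(\frac{N}{2\pi}\Bigr)^{Q'/2}\int_{|s|>\delta_1}e^{-N(s-y)^2/2}\,ds .
\]
Here $Q'$ is the number of $s$-coordinates, and $y_a=c_a\int e_a\,d\hat\mu_N$ for these coordinates. Let $y^0$ be the real vector obtained by replacing $c_a$ with $c_a^0$, so that $|y-y^0|\le\delta'$. Then
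\[
|\Gamma_N|\le Ce^{N\delta'}\bigl(e^{-N\delta_1^2/16}+1_{\{|y^0|\ge\delta_1/4\}}\bigr).
\]
The condition $|y^0|\ge\delta_1/4$ places $\hat\mu_N$ in a closed set that does not contain $\nu$. By uniqueness of the minimizer, $F$ has a positive infimum on this set. Proposition~\ref{prop:real}(iii), applied to this set and to $\cP(S)$, proves the claim.

\smallskip
\emph{Step 3: the saddle point.} Apply Lemma~\ref{lm:saddle} to $\Phi_N$ on $D$, first with amplitude $1$ and then with amplitude $Y_N^\Theta/Y_N$. Let $\mathfrak c_N(\beta,h)$ be the critical value of $\Phi_N$. For small $\delta$ and large $N$ we have $|\mathfrak c_N|\le c_1/2$, so the main term dominates the error from Step~2. We conclude that, uniformly on $\cU_\delta$,
\begin{equation}\label{eq:twosided}
C^{-1}\le\bigl|e^{-N\mathfrak c_N(\beta,h)}Z_N(\beta,h)\bigr|\le C,\qquad Z_N^\Theta/Z_N\to1 .
\end{equation}
This proves (b) and the assertion about twists.

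\smallskip
\emph{Step 4: (b) implies (a).} Take a real $h$ with $\|h\|_\infty\le1$. The functions
\[
\tau\mapsto\frac1N\log\frac{Z_N(\beta_0,\tau h)}{Z_N(\beta_0,0)}
\]
are holomorphic for $|\tau|<\delta$, vanish at $0$, and have real part at most $\delta$. By the Borel--Carath\'eodory inequality, their second derivatives are bounded for $|\tau|\le\delta/2$, uniformly in $N$ and $h$. For real $\tau$, they converge to
\[
\lambda(\tau)=\min F-\min_\mu\Bigl\{F(\mu)+\tau\int h\,d\mu\Bigr\}.
\]
Hence $|\lambda(\tau)-\lambda'(0)\tau|\le C\tau^2$. Every minimizer $\nu$ satisfies $\lambda(\tau)\ge-\tau\int h\,d\nu$, so that $\int h\,d\nu=-\lambda'(0)$. The minimizer is therefore unique. Moreover,
\[
F(\mu)-F(\nu)\ge-\tau\int h\,d(\mu-\nu)-C\tau^2 ,
\]
and optimizing in $h$ and $\tau$ gives $F(\mu)-F(\nu)\ge c\|\mu-\nu\|_{TV}^2$.

Suppose that $\nu$ is degenerate. Then $K_V\chi=\lambda\chi$ for some $\chi\ne0$ with $1+\beta_0\lambda\le0$. For small $\eps$ we have $\chi=(\lambda-K_R)^{-1}K_W\chi$, where the Neumann series converges in $L^2$ and in $L^\infty$. So $\chi$ is bounded, and $F((1+\tau\chi)\nu)-F(\nu)\le C|\tau|^3$. This contradicts the quadratic lower bound.

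\smallskip
\emph{Step 5: asymptotics.} Assume (a) and the square-integrable case. By Lemma~\ref{lm:cluster}(iii) and the last statement of Lemma~\ref{lm:saddle}, $\mathfrak c_N$ converges uniformly at rate $1/N$. By \eqref{eq:twosided}, so does $\frac1N\log|Z_N|$. Take the branch of $\log Z_N$ that is real at $(\beta_0,0)$. On a smaller $\cU_\delta$, the Borel--Carath\'eodory inequality gives a bounded holomorphic $f$ with
\begin{equation}\label{eq:bounded}
|\log Z_N+Nf|\le C .
\end{equation}
By \eqref{eq:centre}, such a bound also holds without the normalization \eqref{eq:normal}.

We now identify the limit at $(\beta_0,0)$; the case $\beta_0=0$ is trivial. Under \eqref{eq:normal}, $f(\beta_0,0)=0$. For real $\beta$ between $0$ and $\beta_0$, Jensen's inequality gives
\[
1\le Z_N(\beta,0)\le Z_N(\beta_0,0)^{\beta/\beta_0}\le C .
\]
So $f(\cdot,0)$ vanishes on an interval, and hence identically. By \eqref{eq:bounded}, $Z_N((1+\eta)\beta_0,0)$ is bounded for some $\eta>0$. In the original notation, this says that $e^{-\beta_0H_N[\tilde V]}$ is uniformly integrable under $\nu^{\otimes N}$.

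The limit theorem for degenerate $U$-statistics with square-integrable kernel \cite[Section~5.5.2]{Ser} states that $H_N[\tilde V]$ converges in law to $\frac12\sum_j\lambda_j(\mathcal N_j^2-1)$. Here the $\lambda_j$ are the eigenvalues of $K_V$, and the $\mathcal N_j$ are independent standard normal variables. By \eqref{eq:centre},
\[
e^{NF(\nu)}Z_N(\beta_0,0)=\int\exp\Bigl(-\beta_0H_N[\tilde V]+\beta_0\int V\nu\,d\hat\mu_N-\frac{\beta_0E}{2}\Bigr)d\nu^{\otimes N},
\]
which converges to the constant in \eqref{eq:const}.

Finally, (A) and (b) also hold at every real point of a small $\cU_\delta$, once $e^{-h}$ is absorbed into $\mu_0$. By Step~4, the same argument shows that $e^{Nf}Z_N$ converges at all real points. Vitali's theorem and \eqref{eq:bounded} give \eqref{eq:asymp}.
\end{proof}

\paragraph{\bf\em Background}
For real parameters and regular interactions, asymptotics with a Carleman--Fredholm determinant go back to \cite{Bol,BAB}. For singular kernels, bounds on centred partition functions have recently been obtained by Duerinckx and Jabin \cite{DJ}, by Wang and Zhao \cite{WZ}, and by Delgadino, Gvalani and Rosenzweig \cite{DGR1,DGR2}. In particular, \cite{WZ} identifies the limit for repulsive logarithmic and square-integrable Riesz kernels at every positive temperature, and \cite{DGR2} treats the attractive logarithmic gas. We do not know of an earlier zero-free region of fixed size in these settings.

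The separate treatment of a long-range part by a Gaussian integral and of a short-range part by a Mayer series is familiar from Debye screening \cite{BF}. The expansion over partitions of the particle labels appears in \cite{PT}, and the induction on ratios in \eqref{eq:ratio} follows the method of \cite{Dob}.

\section{Determinantal Gibbs measures on curves}\label{sec:curves}

\subsection{Notation and preliminary results}

Let $X$ have genus $\gen$ and let $L$ have degree $d>0$, so that $N=kd+1-\gen$ for large $k$. We normalize $dd^c=\pi^{-1}\partial_z\partial_{\bar z}\,dA$; thus $dd^c\log|z|^2=\delta_0$. Let $\omega$ be the Arakelov form of mass one, or the round form of mass one if $\gen=0$. Let $G$ be a symmetric Green kernel,
\[
dd^c_xG(x,y)=\omega-\delta_y,\qquad G(x,y)=-\log|x-y|^2+O(1)\ \text{ near the diagonal}.
\]
Write the metric on $L$ as $e^{-\varphi}$ times a metric of curvature $d\cdot\omega$, where $\varphi\in C(X)$.

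For $\gen\ge1$, let $\|\theta\|$ be the norm of the theta section on $\operatorname{Pic}^{\gen-1}(X)$, for a metric with translation-invariant curvature. For $\gen=0$, put $\|\theta\|=1$. The bosonization formula \cite{Fal} states that, after rescaling the basis,
\begin{equation}\label{eq:boson}
\bigl\|\det\bigl(s_i(x_j)\bigr)\bigr\|^2=\|\theta\|^2\Bigl(kL-\sum_ix_i\Bigr)\exp\Bigl(-\sum_{i<j}G(x_i,x_j)-k\sum_i\varphi(x_i)\Bigr).
\end{equation}
To check it, fix all points but one in general position. By Riemann's theorem the two sides have the same zeros, and their curvatures agree because $kd=\gen+N-1$. Their ratio is therefore constant in each variable.

With $V=d\cdot G$, formula \eqref{eq:boson} becomes
\begin{equation}\label{eq:reduce}
\cZ_k(\beta)=Z_N^\Theta\Bigl(\frac{N}{kd}\,\beta,\ \beta\varphi\Bigr),\qquad\Theta_N=\|\theta\|^{2\beta/k}\Bigl(kL-\sum_ix_i\Bigr).
\end{equation}

\begin{lm}\label{lm:theta}
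Suppose that $\mu_0$ has a density in $L^s$ for some $s>1$. Then $\Theta_N$ is a twist along every bounded sequence of complex values of $\beta$.
\end{lm}

\begin{proof}
We may assume $\gen\ge1$. Let $J$ be the Abel--Jacobi map into the Jacobian $\T$. The sum map $X^\gen\to\T$ is generically finite, and a small negative power of its Jacobian determinant is integrable. By the change of variables formula and H\"older's inequality, $(J_*\mu_0)^{*\gen}$ has a density in $L^{s'}$ for some $s'>1$. By Young's inequality, a higher convolution power has a bounded density. A small negative power of $\|\theta\|$ is also integrable. Dominated convergence then gives $\|\theta\|^{2\beta/k}\to1$ in every $L^q(\T)$ with $q<\infty$, and translations do not change these norms.
\end{proof}

\subsection{Uniqueness and non-degeneracy at negative temperature}

We now take log Fano data; in this subsection the weights need not be rational. The integral of $|x-y|^{-bd}|y|^{-2w}$ over a disc is bounded uniformly in $x$ when $bd+2w<2$. So the integrability condition in (A$_-$) holds for every $b<\gamma$. At $\beta=-t$, the free energy is
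\[
F_t(\mu)=\Ent(\mu\|\mu_0)-t\,\mathcal E(\mu),\qquad\mathcal E(\mu)=\frac12\iint V\,d\mu^{\otimes2}+\int\varphi\,d\mu ,
\]
and \eqref{eq:EL} takes the form
\begin{equation}\label{eq:KE}
\nu=z^{-1}e^{tU}\mu_0,\qquad U=V\nu+\varphi\in C(X).
\end{equation}

\begin{prop}\label{prop:fano}
Let $0\le t\le1$ and $t<\gamma$. Then \eqref{eq:KE} has exactly one solution $\nu$, and $1-tK_V$ is strictly positive on $L^2_0(\nu)$.
\end{prop}

\begin{proof}
\emph{Non-degeneracy.} Let $\nu$ be any solution, and write $\nu=e^{-\psi}dA$ in a local coordinate. Since $dd^cU=\omega_0-d\cdot\nu$, the function $\psi$ is smooth away from the $p_j$, where it satisfies
\begin{equation}\label{eq:ricci}
dd^c\psi=td\cdot\nu+(1-t)\,\omega_0 .
\end{equation}
Let $K_V\chi=\lambda\chi$, with $\lambda>0$ and $\chi\ne0$ real. Then $\chi$ is bounded and $\chi_{z\bar z}=-(\pi d/\lambda)\chi e^{-\psi}$. Consider the vector field $v\,\partial_z$ with $v=e^\psi\chi_{\bar z}$. It satisfies $v_z-\psi_zv=-(\pi d/\lambda)\chi$. Apply $\partial_{\bar z}$, multiply by $\bar ve^{-\psi}$, and integrate by parts to obtain
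\begin{equation}\label{eq:bochner}
\int|v_{\bar z}|^2e^{-\psi}\,dA+\int\psi_{z\bar z}|v|^2e^{-\psi}\,dA=\frac{\pi d}{\lambda}\int|v|^2e^{-2\psi}\,dA .
\end{equation}
The integrands do not depend on the coordinate, and the integrals are taken over the complement of the marked points.

We have to check the boundary terms at a point of weight $w$. Let $r$ be the distance to this point, and choose $\alpha$ with $1-w<\alpha<\min\{1,2-2w\}$. The Laplacians of $U$ and $\chi$ are $O(r^{-2w})$, so both functions are $C^\alpha$. Interior estimates on dyadic annuli give
\[
|\nabla\chi|\le Cr^{\alpha-1},\qquad|\nabla^2\chi|\le Cr^{\alpha-2},\qquad|\nabla\psi|\le Cr^{-1},\qquad e^\psi\asymp r^{2w}.
\]
The integral of $e^{-\psi}|v_{\bar z}||v|$ over the circle of radius $r$ is thus $O(r^{2w+2\alpha-2})$, which tends to $0$. This justifies \eqref{eq:bochner}. The same bounds show that its right-hand side is finite, and that $v\to0$ at each $p_j$.

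From \eqref{eq:ricci} and \eqref{eq:bochner} we get $t\lambda\le1$. In the case of equality, $v\,\partial_z$ is a holomorphic vector field on $\mathbb{P}^1$ that vanishes at every $p_j$, and $(1-t)|v|^2\omega_0=0$. If $t<1$, then $v$ vanishes on an open set. If $t=1$, then $\gamma>1$, which forces at least three marked points. Either way $v=0$, so $\chi$ is constant, which is impossible. Hence $t\lambda<1$, and strict positivity follows from the compactness of $K_V$.

\smallskip
\emph{Uniqueness.} A minimizer provides one solution. The linearization of \eqref{eq:KE} in $U\in C(X)$ is the identity minus a compact operator, and we have just shown that it is injective. So each solution lies on a locally unique smooth branch $\tau\mapsto\nu_\tau$, which we follow for decreasing $\tau\le t$. Along the branch, $\frac{d}{d\tau}F_\tau(\nu_\tau)=-\mathcal E(\nu_\tau)$. By \eqref{eq:coercive}, $|\mathcal E|\le C(1+|F_\tau|)$ uniformly for $\tau\in[0,t]$. Gronwall's lemma bounds $F_\tau(\nu_\tau)$, and hence the entropy. Using \eqref{eq:coercive} again, the potentials and the densities $d\nu_\tau/d\mu_0$ are bounded, so the potentials are uniformly H\"older continuous. The branch therefore extends to $\tau=0$, where $\mu_0$ is the only solution. Distinct branches cannot meet, and uniqueness follows.
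\end{proof}

\subsection{The zero-free hypothesis}

\begin{proof}[Proof of Theorem~\ref{thm:curves}]
Fix $\beta_0\in I$. We apply Theorem~\ref{thm:main} with $V=d\cdot G$ and reference measure proportional to $e^{-\beta_0\varphi}\mu_0$.

If $\beta_0\ge0$, then (A$_-$) holds for small $b$ by H\"older's inequality. The Green energy of a measure of mass zero is a Dirichlet integral, so the free energy is strictly convex and $K_V\ge0$. If $\beta_0<0$, we are in case (ii), where (A$_-$) holds and Proposition~\ref{prop:fano} applies. In both cases condition (a) is satisfied.

By Lemma~\ref{lm:theta}, the twist in \eqref{eq:reduce} changes the integral by a factor that tends to $1$ along every sequence of $\beta$ in a small disc around $\beta_0$, and hence uniformly on that disc. Since $N/(kd)=1+(1-\gen)/N+O(N^{-2})$, formula \eqref{eq:asymp} gives the stated asymptotics on the disc. Writing $f$ and $A$ relative to the original $\mu_0$, we have
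\[
\mathfrak f(\beta)=f(\beta,\beta\varphi),\qquad\mathcal A(\beta)=A(\beta,\beta\varphi)\,e^{(\gen-1)\beta\,\partial_1f(\beta,\beta\varphi)} .
\]
Cover $I$ by finitely many such discs. The local functions agree at common real points, so they define holomorphic functions on the union $\Omega$.
\end{proof}

Unbounded fields allow the cone angles to be complex as well. For distinct $p_1,\dots,p_m\in\C$ and $w\in\C^m$, put $d(w)=2-\sum_lw_l$ and
\[
\mathcal D_N(w)=\int_{\C^N}\prod_{i<j}|x_i-x_j|^{-2d(w)/(N-1)}\prod_{i,l}|x_i-p_l|^{-2w_l}\,dA^{\otimes N}.
\]

\begin{cory}\label{cor:DF}
Every compact subset of
\[
\Bigl\{w\in(0,1)^m:\ 2\max_lw_l<\sum_lw_l\Bigr\}
\]
has a neighbourhood in $\C^m$ on which $\mathcal D_N$ is holomorphic and has no zeros, for all large $N$.
\end{cory}

\begin{proof}
Take $G(x,y)=-\log\bigl(|x-y|^2(1+|x|^2)^{-1}(1+|y|^2)^{-1}\bigr)\ge0$, and fix $w^0$ in the given set. Up to a factor without zeros, $\mathcal D_N(w)$ is $Z_N(\beta,h)$ for the kernel $G$, with
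\[
\mu_0\propto e^{\sum_lw_l^0G(\cdot,p_l)}\omega,\qquad\beta=-\frac{N\,d(w)}{N-1},\qquad h=-\sum_l(w_l-w_l^0)\,G(\cdot,p_l).
\]
Use the weight $u=1+\sum_lG(\cdot,p_l)$. If $d(w^0)\le0$, condition (a) follows from convexity. If $d(w^0)>0$, then $\gamma>1$, and it follows from Proposition~\ref{prop:fano} with $t=1$. In both cases (A$_-$) holds. Theorem~\ref{thm:main} and compactness finish the proof.
\end{proof}

\paragraph{\bf\em Background}
At $t=1$, equation \eqref{eq:KE} describes spherical metrics with cone angles below $2\pi$. Their existence and uniqueness are due to Troyanov \cite{Tro} and to Luo and Tian \cite{LT}. The proof of Proposition~\ref{prop:fano} is the classical combination of a Bochner identity with the backward continuity method of Bando and Mabuchi \cite{BM}, written out for cone points. For $m=3$, the integral $\mathcal D_N$ is evaluated in \cite{DF}, and Berman uses this evaluation to locate its zeros \cite{Ber23}.

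\appendix

\section{A uniform saddle point estimate}

\begin{lm}\label{lm:saddle}
Let $\Phi_0$ be bounded and holomorphic on a ball $\B\subset\C^Q$ centred at $0$, with $\Phi_0(0)=0$ and $\nabla\Phi_0(0)=0$. Let $D\subset\R^Q\cap\frac12\B$ be a compact convex neighbourhood of $0$ on which $\re\Phi_0(\xi)\le-c|\xi|^2$, where $c>0$. Then there is $\eta>0$ with the following property.

Every holomorphic $\Phi$ with $\sup_\B|\Phi-\Phi_0|\le\eta$ has a unique critical point $\xi_*$ near $0$, and for every bounded holomorphic $B$ on $\B$,
\[
\Bigl(\frac{N}{2\pi}\Bigr)^{Q/2}\int_De^{N\Phi}B\,d\xi=e^{N\Phi(\xi_*)}\Bigl(\frac{B(\xi_*)}{\sqrt{\det(-\nabla^2\Phi(\xi_*))}}+O\bigl(N^{-1/2}\sup_\B|B|\bigr)\Bigr).
\]
The error is uniform in $\Phi$, and the determinant is bounded and bounded away from zero. The critical value $\Phi(\xi_*)$ is a Lipschitz function of $\Phi$ in the sup norm.
\end{lm}

\begin{proof}
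The matrix $\nabla^2\Phi_0(0)$ has negative definite real part, so it is invertible. Cauchy's inequality and the implicit function theorem give the critical point, the bound $|\xi_*|\le C\eta$, the bounds on the determinant, and the Lipschitz dependence.

Choose a smooth cutoff $\chi:D\to[0,1]$, supported in the interior of $D$ and equal to $1$ on a small ball $\{|x|\le r\}$. The form $e^{N\Phi}B\,d\xi_1\wedge\dots\wedge d\xi_Q$ is closed. By Stokes' theorem, we may replace $D$ by its image under $x\mapsto x+\chi(x)\xi_*$. If first $r$ and then $\eta$ are chosen small, then
\[
\re\bigl(\Phi(x+\chi(x)\xi_*)-\Phi(\xi_*)\bigr)\le-\tfrac c2|x|^2,\qquad x\in D .
\]
For $|x|\le r$ this is Taylor's formula at $\xi_*$. For $|x|>r$, the left-hand side is at most $-c|x|^2+C\eta$. The region $|x|>r$ is therefore exponentially negligible. In the remaining integral, substitute $x=y/\sqrt N$. Replacing $\Phi$ by its second-order Taylor polynomial and $B$ by $B(\xi_*)$ changes the normalized integrand by at most $CN^{-1/2}(1+|y|^3)e^{-c|y|^2/2}\sup_\B|B|$. What is left is a Gaussian integral, which gives the formula.
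\end{proof}

\begin{thebibliography}{HHMT24}

\bibitem[BM87]{BM} S.~Bando and T.~Mabuchi. Uniqueness of Einstein K\"ahler metrics modulo connected group actions. In \emph{Algebraic Geometry, Sendai 1985}, Adv. Stud. Pure Math. 10, 1987.

\bibitem[BB90]{BAB} G.~Ben Arous and M.~Brunaud. M\'ethode de Laplace: \'etude variationnelle des fluctuations de diffusions de type ``champ moyen''. \emph{Stochastics Stochastics Rep.} 31, 1990.

\bibitem[Ber17]{Ber17} R.~J. Berman. Large deviations for Gibbs measures with singular Hamiltonians and emergence of K\"ahler--Einstein metrics. \emph{Comm. Math. Phys.} 354, 2017.

\bibitem[Ber18]{Ber18} R.~J. Berman. On large deviations for Gibbs measures, mean energy and Gamma-convergence. \emph{Constr. Approx.} 48, 2018.

\bibitem[Ber23]{Ber23} R.~J. Berman. K\"ahler--Einstein metrics and Archimedean zeta functions. In \emph{European Congress of Mathematics}, EMS Press, 2023.

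\bibitem[BG99]{BG} T.~Bodineau and A.~Guionnet. About the stationary states of vortex systems. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 35, 1999.

\bibitem[Bol86]{Bol} E.~Bolthausen. Laplace approximations for sums of independent random vectors. \emph{Probab. Theory Related Fields} 72, 1986.

\bibitem[BF80]{BF} D.~C. Brydges and P.~Federbush. Debye screening. \emph{Comm. Math. Phys.} 73, 1980.

\bibitem[BK87]{BK} D.~C. Brydges and T.~Kennedy. Mayer expansions and the Hamilton--Jacobi equation. \emph{J. Statist. Phys.} 48, 1987.

\bibitem[CLMP92]{CLMP} E.~Caglioti, P.-L. Lions, C.~Marchioro and M.~Pulvirenti. A special class of stationary flows for two-dimensional Euler equations: a statistical mechanics description. \emph{Comm. Math. Phys.} 143, 1992.

\bibitem[DGR26]{DGR1} M.~G. Delgadino, R.~Gvalani and M.~Rosenzweig. Sharp mean-field estimates for diffusive log/Riesz gases in the Hilbert--Schmidt regime. arXiv:2609.02743, 2026.

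\bibitem[DRG26]{DGR2} M.~G. Delgadino, M.~Rosenzweig and R.~Gvalani. Sharp partition function bound for the attractive logarithmic gas. arXiv:2611.14914, 2026.

\bibitem[DZ98]{DZ} A.~Dembo and O.~Zeitouni. \emph{Large Deviations Techniques and Applications}. Second edition, Springer, 1998.

\bibitem[Dob96]{Dob} R.~L. Dobrushin. Estimates of semi-invariants for the Ising model at low temperatures. In \emph{Topics in Statistical and Theoretical Physics}, Amer. Math. Soc. Transl. Ser.~2, 177, 1996.

\bibitem[DF85]{DF} V.~S. Dotsenko and V.~A. Fateev. Four-point correlation functions and the operator algebra in 2D conformal invariant theories with central charge $c\le1$. \emph{Nuclear Phys. B} 251, 1985.

\bibitem[DJ26]{DJ} M.~Duerinckx and P.-E. Jabin. Singular mean-field limits for fluctuations around equilibrium. arXiv:2605.28979, 2026.

\bibitem[Fal84]{Fal} G.~Faltings. Calculus on arithmetic surfaces. \emph{Ann. of Math.} 119, 1984.

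\bibitem[HHMT20]{HHMT} J.~Hoeksema, T.~Holding, M.~Maurelli and O.~Tse. Large deviations for singularly interacting diffusions. arXiv preprint, 2020.

\bibitem[Kie93]{Kie} M.~K.-H. Kiessling. Statistical mechanics of classical particles with logarithmic interactions. \emph{Comm. Pure Appl. Math.} 46, 1993.

\bibitem[LT92]{LT} F.~Luo and G.~Tian. Liouville equation and spherical convex polytopes. \emph{Proc. Amer. Math. Soc.} 116, 1992.

\bibitem[PT12]{PT} E.~Pulvirenti and D.~Tsagkarogiannis. Cluster expansion in the canonical ensemble. \emph{Comm. Math. Phys.} 316, 2012.

\bibitem[Ser80]{Ser} R.~J. Serfling. \emph{Approximation Theorems of Mathematical Statistics}. Wiley, 1980.

\bibitem[Tro91]{Tro} M.~Troyanov. Prescribing curvature on compact surfaces with conical singularities. \emph{Trans. Amer. Math. Soc.} 324, 1991.

\bibitem[WZ26]{WZ} Z.~Wang and X.~Zhao. Uniform partition-function estimates for Coulomb modulated energy at all positive temperatures. arXiv:2609.00867, 2026.

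\bibitem[YL52]{YL} C.~N. Yang and T.~D. Lee. Statistical theory of equations of state and phase transitions. I. Theory of condensation. \emph{Phys. Rev.} 87, 1952.

\end{thebibliography}

\end{document}
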